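# Strong-field tidal distortions of rotating black holes: A convergent series for embeddings in hyperbolic 3-space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Penna, Hughes and O'Sullivan embedded weakly distorted Kerr horizons in hyperbolic 3-space, $\mathbb H^3$, by iteratively adjusting a triangulation. We give an explicit series for the embedding of any smooth horizon of spherical topology, however strongly distorted. It starts from an exact embedding in the Minkowski light cone, and each term follows from earlier ones by spherical harmonic algebra. We prove geometric convergence, with a bound on the harmonic truncation error, whenever the Gaussian curvature exceeds $-1/\ell^2$, where $\ell$ is the hyperbolic length scale. Near the Kerr family we find the rate explicitly: at $\ell=M$, every ratio above $5/7$ is achieved at every spin for sufficiently weak tides. We also settle whether a perturbed Kerr horizon can be rebuilt from its Gaussian curvature. The equation used for this purpose has a unique solution at every nonzero spin, but that solution need not be isometric to the true horizon.

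## I. Introduction

The horizon of a black hole in a binary is deformed by its companion. One can display the deformation by drawing a surface with the same intrinsic metric. For spins $a_*>\sqrt3/2$ the Kerr horizon is negatively curved at its poles, and no surface of revolution in Euclidean 3-space, $\mathbb E^3$, represents it [1]. Gibbons, Herdeiro and Rebelo [2] used $\mathbb H^3$ instead.

Penna, Hughes and O'Sullivan [3] extended this idea to the tidally distorted horizons of Ref. [4]. They built a metric from the perturbed Gaussian curvature, then moved the vertices of a triangulated Kerr embedding to fit it. Their method assumes a weak distortion, and its convergence was not proved. They also left open whether the curvature equation is always solvable when $a_*\ne0$.

Pogorelov's theorem [5,6] guarantees that a hyperbolic embedding exists, but gives no formula for it. Other algorithms treat positively curved metrics in $\mathbb E^3$ [7,8]. The strongest convergence result we know is that of Gao, Hu, Li and Zhang [9]. They prove error estimates for a finite element flow in $\mathbb E^3$ which starts from a known embedding and solves a saddle-point system at each instant. We know of no corresponding result for $\mathbb H^3$.

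In this paper we give a formula for the hyperbolic embedding and prove that it converges. We hold the metric fixed and vary the ambient space. As $\ell\to0$, the hyperboloid $\mathbb H^3$ becomes the light cone, where every metric on the sphere has an explicit embedding [10]. We show that Pogorelov's embedding is analytic in $\ell^2$ up to and including this singular limit, and that its Taylor coefficients obey a recursion on the round sphere. No mesh, initial guess or inversion of a variable-coefficient operator is needed.

Several ingredients are classical. Power series for embeddings of nearly round metrics go back to Weyl [11]. The link between conformal metrics and surfaces in $\mathbb H^3$ was developed by Epstein [12]. Asymptotic estimates for embeddings of large, nearly round spheres appear in work on quasilocal mass [13], and Roesch [14] studied embeddings in curved null cones. We use Cohn-Vossen's rigidity argument [15], and the standard device of summing a series by changing its variable.

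Section II recalls the Kerr horizon and the hyperboloid model. Section III treats the perturbed metric. Section IV gives the series and our main result, Theorem 1. Section V finds the rate for tidally distorted Kerr black holes. Three supporting proofs are in Appendices A–C.

## II. Kerr horizons, hyperbolic space and the light cone

Let $r_+=M+\sqrt{M^2-a^2}$, $a=a_*M$, $\eta^2=r_+^2+a^2$ and $\beta=a/\eta$, so that $0\le\beta^2\le1/2$. With $\mu=\cos\theta$, the Kerr horizon has metric [1]

$$\bar g=\eta^2\left(\frac{d\mu^2}{f}+f\,d\phi^2\right),\qquad f=\frac{1-\mu^2}{D},\qquad D=1-\beta^2(1-\mu^2). \tag{1}$$

Here $df/d\mu=-2\mu/D^2$. The Gaussian curvature satisfies

$$\bar\kappa=\frac{1-\beta^2(1+3\mu^2)}{\eta^2D^3},\qquad \frac{d\bar\kappa}{d\mu}=-\frac{12\beta^2\mu(1-\beta^2-\beta^2\mu^2)}{\eta^2D^4}. \tag{2}$$

For $a_*>0$ it therefore increases strictly from each pole to the equator.

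Set $t=\ell^2$, and regard $\mathbb H^3$ as a future hyperboloid in Minkowski space, with signature $(-+++)$. An isometric embedding $X=(X^0,\mathbf X)$ of $(S^2,g)$ satisfies

$$X\cdot X=-t,\qquad dX\cdot dX=g. \tag{3}$$

Its image in the Poincaré ball is $\mathbf X/(\ell+X^0)$.

Call $\ell$ *admissible* if the Gaussian curvature $\kappa$ of $g$ obeys $1+\ell^2\kappa>0$ everywhere. All small $\ell$ are admissible. Pogorelov's theorem states that, for smooth $g$ and admissible $\ell$, there is a smooth isometric embedding onto the boundary of a convex body in $\mathbb H^3$ [5,6].

By the uniformization theorem we may choose coordinates in which

$$g=\chi^{-2}g_0, \tag{4}$$

where $g_0$ is the unit round metric and $\chi>0$. We take $\chi$ as the input to the embedding problem. Let $\hat{\mathbf r}$ be the position on the unit sphere, and put $N=(1,\hat{\mathbf r})$. Then

$$X_0=N/\chi \tag{5}$$

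solves (3) at $t=0$. For the Kerr horizon, $\operatorname{artanh}\hat r_z=\operatorname{artanh}\mu-\beta^2\mu$ and $\bar\chi^2=(1-\hat r_z^2)/(\eta^2f)$.

We will need one operation on the round sphere. For a symmetric tensor $T$ with trace-free part $T^\circ$, define

$$\xi[T]=-\sum_{l\ge2}\frac{\Pi_l(\operatorname{div}T^\circ)}{(l-1)(l+2)}, \tag{6}$$

where $\Pi_l$ projects onto tangent vector harmonics of degree $l$, of both parities. Then

$$(\mathcal L_{\xi[T]}g_0)^\circ=T^\circ. \tag{7}$$

Indeed, $\operatorname{div}(\mathcal L_\xi g_0)^\circ=(\nabla^2+1)\xi$, and this operator has eigenvalues $-(l-1)(l+2)$. The field $\operatorname{div}T^\circ$ is orthogonal to the $l=1$ harmonics, which are the conformal Killing fields. The two sides of (7) thus have equal divergence, and $S^2$ has no nonzero transverse traceless tensors.

## III. Reconstructing the perturbed horizon metric

Write the perturbed metric as $\bar g+\epsilon h$, where $\epsilon$ is the mass ratio. In coordinates that follow the horizon generators, the time derivative of $h$ is twice the shear $\sigma$, because the expansion vanishes at first order [16]. A mode $e^{i(m\phi-\omega v)}$ with $\omega\ne m\Omega_{\rm H}$ therefore has the trace-free perturbation $h=2i\sigma/(\omega-m\Omega_{\rm H})$. Here $v$ is ingoing time and $\Omega_{\rm H}$ is the angular velocity of the horizon.

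Given any $h$, put $\xi=\xi[\bar\chi^2h]$. Equation (7) gives

$$h=\mathcal L_\xi\bar g+2u\bar g,\qquad u=\tfrac14\operatorname{tr}_{\bar g}h-\tfrac12\operatorname{div}_{\bar g}\xi. \tag{8}$$

To first order in $\epsilon$, the horizon thus has conformal factor $\chi=\bar\chi e^{-\epsilon u}$.

Reference [3] starts instead from the curvature perturbation $\tilde\kappa$. It uses the metric $e^{2\epsilon\tilde u}\bar g$, where

$$(\Delta_{\bar g}+2\bar\kappa)\tilde u=-\tilde\kappa. \tag{9}$$

At $a_*=0$ this operator annihilates the $l=1$ harmonics. The following result describes every other spin.

**Proposition.** *Let $0<a_*\le1$.*

*(a) Equation (9) has exactly one solution for every smooth $\tilde\kappa$.*

*(b) Let $\tilde\kappa$ be the curvature perturbation of $h$. Then $2\tilde u\bar g$ and $h$ differ by an infinitesimal diffeomorphism if and only if $(h+\mathcal L_Z\bar g)^\circ=0$ for some vector field $Z$ tangent to the circles of constant $\mu$. No such $Z$ exists if $h$ is trace-free and $\tilde\kappa$ has a nonzero axisymmetric part.*

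*Proof.* Part (a) is proved in Appendix A. For (b), suppose $2\tilde u\bar g=h+\mathcal L_Z\bar g$. Comparing curvatures gives $Z(\bar\kappa)=0$, so $Z(\mu)=0$ by (2). Conversely, if $Z(\mu)=0$ and $h+\mathcal L_Z\bar g=2u'\bar g$, then $u'$ solves (9), and $u'=\tilde u$ by (a).

For the last claim, average over rotations about the spin axis. The averaged $Z$ has the form $z(\mu)\partial_\phi$ and is divergence-free. The averaged $h+\mathcal L_Z\bar g$ is then both trace-free and pure trace, so it vanishes. Hence so does the averaged $\tilde\kappa$. ∎

In these coordinates, therefore, (9) gives the wrong surface for any oscillating $m=0$ tide that changes the curvature. Equation (8) avoids this problem.

## IV. A series for the embedding

### A. The recursion

Put $Y=\chi X$. Equations (3) become

$$Y\cdot Y=-t\chi^2,\qquad dY\cdot dY=g_0-t\,d\chi^2. \tag{10}$$

Introduce an expansion variable $w$, and write

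$$t=\sum_{n\ge1}t_nw^n,\qquad X=\frac1\chi\Big(N+\sum_{n\ge1}Y_nw^n\Big). \tag{11}$$

The numbers $t_n$ will be chosen below. At order $n$, (10) reads $N\cdot Y_n=p_n$ and $2\,dN\cdot dY_n=T_n$, where products of differentials are symmetrized and

$$p_n=-\frac12\Big(t_n\chi^2+\sum_{i=1}^{n-1}Y_i\cdot Y_{n-i}\Big),\qquad T_n=-t_n\,d\chi^2-\sum_{i=1}^{n-1}dY_i\cdot dY_{n-i}. \tag{12}$$

If the spatial part of $Y_n$ is $\xi+\nu\hat{\mathbf r}$ with $\xi$ tangent, then $2\,dN\cdot dY_n=\mathcal L_\xi g_0+2\nu g_0$. By (7), the general solution is

$$\boxed{\;Y_n=(\nu_n-p_n,\ \xi_n+\nu_n\hat{\mathbf r})+\Lambda_nN,\qquad \xi_n=\xi[T_n],\qquad \nu_n=\tfrac14\operatorname{tr}T_n-\tfrac12\operatorname{div}\xi_n.\;} \tag{13}$$

Here $\Lambda_n$ is a constant Lorentz generator. It accounts for the six homogeneous solutions, in which $\xi$ is a conformal Killing field.

To fix the position of the surface, choose a point $o\in S^2$. Let $\underline L_o$ be the null vector orthogonal to $dX_0(o)$ with $\underline L_o\cdot X_0(o)=-1$. We require

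$$X(o)=X_0(o)+\tfrac12t\,\underline L_o,\qquad dX(o)=dX_0(o). \tag{14}$$

Equivalently, $Y_n-\frac12t_n\chi\underline L_o$ and its first derivatives vanish at $o$. This prescribes $\Lambda_n$ on a three-dimensional subspace, which determines a Lorentz generator. The proof below shows that these conditions are consistent.

Let $\chi_j$ be the truncation of $\chi$ to harmonics with $l\le j$, where $j\ge1$. With $\chi_j$ as input, rotational covariance and induction show that $Y_n$ has total angular momentum at most $2jn$. Each term is then a finite sum of harmonics, given exactly by Clebsch–Gordan algebra. Denote the resulting sum (11), through order $n$, by $X^{(n,j)}$. Computing it takes a number of arithmetic operations polynomial in $n$ and $j$.

**Theorem 1.** *Let $g=\chi^{-2}g_0$ be any smooth metric on $S^2$, and let $\ell$ be admissible. For every sufficiently small $\delta>0$, the series (11) with*

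$$t_n=\delta/n,\qquad w=1-e^{-\ell^2/\delta} \tag{15}$$

*converges in $C^2$ to the convex isometric embedding $X$ of $g$ in $\mathbb H^3$. There are constants $C$ and $q<1$ such that, for all $n$ and all sufficiently large $j$,*

$$\|X-X^{(n,j)}\|_{C^2}\le C\left(q^n+\|\chi-\chi_j\|_{C^4}\right). \tag{16}$$

*For sufficiently small $\ell$, the same holds with $t=w=\ell^2$.*

Since $\chi$ is smooth, the last term in (16) decays faster than any power of $j$.

### B. Gauss–Codazzi equations at the light cone

A direct estimate of (12)–(13) loses derivatives at each order. We prove convergence through the extrinsic curvature instead, in a form that stays regular at $t=0$.

For a symmetric endomorphism $b$ of the tangent bundle and an oriented $g$-orthonormal frame $e_1,e_2$, let $\operatorname{curl}b=(\nabla_1b)e_2-(\nabla_2b)e_1$. Write the shape operator of the embedding as $S/\sqrt t$, with $S=1+tb$. The Codazzi equation and the Gauss equation $\det S=1+t\kappa$ become

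$$\operatorname{curl}b=0,\qquad \operatorname{tr}b+t\det b=\kappa. \tag{17}$$

We allow $b$ and $t$ to be complex. Writing $\{S,B\}=\operatorname{tr}S\operatorname{tr}B-\operatorname{tr}(SB)$, the linearized equations are

$$\operatorname{curl}B=0,\qquad \{S,B\}=0. \tag{18}$$

To recover $X$ from $b$, extend the tangent bundle by two null normal vectors $L,\underline L$ with $L\cdot\underline L=-1$. With $P=1+tb/2$, define a metric connection by

$$\mathcal D_vL=Pv,\qquad \mathcal D_v\underline L=-bv,\qquad \mathcal D_vz=\nabla_vz-g(bv,z)L+g(Pv,z)\underline L, \tag{19}$$

for tangent vectors $v,z$. Its curvature $F_{12}$ sends $L$ to $\operatorname{curl}P$ and $\underline L$ to $-\operatorname{curl}b$, and has tangential component $\kappa-\{P,b\}$. Thus

$$F_{12}=(\kappa-\operatorname{tr}b-t\det b)\,e_1\wedge e_2+(\operatorname{curl}b)\wedge(L-\tfrac12t\underline L), \tag{20}$$

where $(x\wedge y)z=x(y\cdot z)-y(x\cdot z)$.

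So $\mathcal D$ is flat exactly when (17) holds. In that case parallel transport identifies all fibers, since $S^2$ is simply connected. We identify the fiber at $o$ with complexified Minkowski space by $v\mapsto dX_0(v)$, $L\mapsto X_0(o)$ and $\underline L\mapsto\underline L_o$. The section

$$X=L+\tfrac12t\underline L \tag{21}$$

has $\mathcal D_vX=v$, so it satisfies (3) and (14). The normal $L-\frac12t\underline L$ has squared length $t$ and derivative $S$. For real $b$ and $t>0$, the shape operator is therefore $S/\sqrt t$.

Fix $0<\alpha<1$. Call a smooth solution of (17) *regular* if

1. $\operatorname{Re}(\zeta S)$ is positive definite for some complex constant $\zeta$;
2. the only $C^{1,\alpha}$ solution of (18) is $B=0$.

Appendices B and C prove the following facts.

**Lemma 1.** *If $S\in C^{1,\alpha}$ is real and positive definite, then (18) has no nonzero $C^{1,\alpha}$ solution.*

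**Lemma 2.** *Let $b$ be a regular solution for $(\chi,t)$. There is a $C^{1,\alpha}$ ball about $b$ containing exactly one solution $b'$ of (17) for each $(\chi',t')$ sufficiently close to $(\chi,t)$ in $C^4\times\mathbb C$. This solution is holomorphic in $t'$ and Lipschitz in $(\chi',t')$.*

### C. Proof of Theorem 1

For each $t\in[0,\ell^2]$, (17) has a smooth real solution with $S>0$. For $t>0$ it comes from Pogorelov's theorem. For $t=0$, take $L=X_0$, let $\underline L$ be the other null normal, and define $b$ by $d\underline L=-dX_0\circ b$. The flat derivative of Minkowski space then has the form (19), so (17) holds. Up to normalization, this $b$ is Geroch's tensor [17].

There is at most one real solution with $S>0$. The difference of two solves (18) with $S$ replaced by $(S_1+S_2)/2$, and vanishes by Lemma 1. The same lemma shows that these solutions are regular.

Cover $[0,\ell^2]$ by finitely many of the discs supplied by Lemma 2, with centers in that interval. Take the discs small and $\chi'$ close to $\chi$. For real $t'\ge0$, each local solution has $S'>0$, being real by uniqueness under complex conjugation. The local solutions therefore agree on the real part of each overlap, and hence on the whole overlap.

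We obtain a solution $b(\chi',t)$ on a fixed complex neighborhood $U$ of $[0,\ell^2]$. It is bounded in $C^{1,\alpha}$, holomorphic in $t$ and Lipschitz in $\chi'$. Parallel transport solves a linear ordinary differential equation, so it has the same three properties in $C^0$. By (19) and (21), $X$ and its first two derivatives are algebraic in $b$ and the parallel frame. Thus $X(\chi',t)$ has these properties in $C^2$. At $t=0$ it equals $N/\chi'$. For smooth $\chi'$ and $t=\ell^2$ it has the fundamental forms of Pogorelov's embedding, and is congruent to it.

Now put $t(w)=-\delta\log(1-w)$ and $R=1-\frac12e^{-\ell^2/\delta}$. On $|w|\le R$,

$$-\delta\log2\le\operatorname{Re}t\le\ell^2+\delta\log2,\qquad |\operatorname{Im}t|\le\pi\delta/2.$$

For small $\delta$ this region lies in $U$. The Taylor coefficients of $\chi'X(\chi',t(w))$ satisfy (10) and (14) order by order, so they are the $Y_n$ of (13) for the input $\chi'$. Cauchy's estimate gives $\|Y_n\|_{C^2}\le CR^{-n}$, uniformly in $\chi'$.

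At the value of $w$ in (15), the tail is therefore at most $Cq^n$, with $q=w/R<1$. Taking $\chi'=\chi_j$ and using Lipschitz dependence gives (16). The last assertion holds because $U$ contains a disc about $t=0$. ∎

## V. Example: tidally distorted Kerr black holes

For a Schwarzschild black hole, $\chi=1/(2M)$. Up to a Lorentz transformation, the series sums to $Y=(\sqrt{1+t\chi^2},\hat{\mathbf r})$. At $M=\ell=1$ this has Poincaré radius $(\sqrt5-1)/2$, in agreement with Ref. [3].

For any spin, we can replace the unspecified $\delta$ by an explicit choice. Define

$$\kappa_+=\frac1{\eta^2(1-\beta^2)^2},\qquad \kappa_-=\min\Big\{0,\frac{1-4\beta^2}{\eta^2}\Big\},\qquad c_\pm=\frac{\kappa_+\pm\kappa_-}2.$$

Then $0<c_+\le c_-$. Take $t=w/(1-c_+w)$, that is,

$$t_n=c_+^{\,n-1},\qquad w=\frac{\ell^2}{1+c_+\ell^2}, \tag{22}$$

and set

$$q_*=c_-w=\frac{(\kappa_+-\kappa_-)\ell^2}{2+(\kappa_++\kappa_-)\ell^2}. \tag{23}$$

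Note that $q_*<1$ exactly when $\ell$ is admissible for $\bar g$. Expanding about the midpoint $c_+$ parallels the choice of reference medium in the Moulinec–Suquet method for composites [18].

**Theorem 2.** *Let $0\le a_*\le1$ and use (22).*

*(a) If $\ell$ is admissible and $q_*<q<1$, then for every smooth $\chi$ in a $C^4$ neighborhood of $\bar\chi$ the series converges to the convex embedding, and (16) holds with this $q$.*

*(b) If $a_*>\sqrt3/2$ and $\chi=\bar\chi$, the radius of convergence in $C^2$ is exactly $1/c_-$. Thus $q_*$ cannot be lowered for this series.*

At $\ell=M$ we have $M^2\kappa_+\le2$ and $M^2\kappa_-\ge-1/2$, so $q_*\le5/7$ at every spin. Equality holds for the extremal black hole. The perturbation in (a) need have no symmetry.

*Proof.* We construct the Kerr solution on the complex disc $|w|<1/c_-$ and show that it is regular there.

Write $\bar g=ds^2+\rho^2d\phi^2$, with primes denoting $d/ds$, so that $\bar\kappa=-\rho''/\rho$. Measuring $s$ from the nearer pole, define

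$$\hat\kappa=\frac{1-\rho'^2}{\rho^2}=\frac2{\rho^2}\int_0^s\bar\kappa\,\rho\rho'\,ds.$$

Both $\rho$ and $\bar\kappa$ are nondecreasing toward the equator, so $\kappa_-\le\hat\kappa\le\bar\kappa\le\kappa_+$. In the frame $e_1=\partial_s$, $e_2=\rho^{-1}\partial_\phi$, the equation $\operatorname{curl}B=0$ reads

$$(\rho B_{22})'=\rho'B_{11}+\partial_\phi B_{12},\qquad (\rho^2B_{12})'=\rho\,\partial_\phi B_{11}. \tag{24}$$

Using principal square roots, put

$$\lambda_2=\sqrt{1+(\hat\kappa-c_+)w},\qquad \lambda_1=\frac{1+(\bar\kappa-c_+)w}{\lambda_2},\qquad S=\frac{\operatorname{diag}(\lambda_1,\lambda_2)}{\sqrt{1-c_+w}}. \tag{25}$$

Then $\det S=1+t\bar\kappa$. Differentiating $\rho^2\lambda_2^2$ gives $(\rho\lambda_2)'=\rho'\lambda_1$, which is (24) for $S$. The tensor $S$ is smooth at the poles, because $\hat\kappa$ is a smooth function of $\mu$ equal to $\bar\kappa$ at $\mu=\pm1$. Hence $\bar b=(S-1)/t$ solves (17) and is holomorphic on the whole disc.

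To check regularity we may assume $\operatorname{Im}w\ge0$, by conjugation. Let

$$\vartheta=\arg[1+(\bar\kappa-c_+)w],\qquad \hat\vartheta=\arg[1+(\hat\kappa-c_+)w],\qquad \vartheta_\pm=\arg(1\pm c_-w).$$

Since $(1+c_-w)/(1-c_-w)$ has positive real part,

$$\vartheta_-\le\hat\vartheta\le\vartheta\le\vartheta_+,\qquad \vartheta_-\le0\le\vartheta_+,\qquad \vartheta_+-\vartheta_-<\pi/2. \tag{26}$$

The arguments of $\lambda_2$ and $\lambda_1$ are $\hat\vartheta/2$ and $\vartheta/2+(\vartheta-\hat\vartheta)/2$. Both have modulus less than $\pi/2$. This gives condition 1, with $\zeta=\sqrt{1-c_+w}$.

For condition 2, consider the $e^{im\phi}$ component of a solution of (18), with $s$ now running from pole to pole. Put $y=\rho^2\lambda_2B_{22}$ and $z=i\rho^2B_{12}$. Equation (24) and the constraint $\lambda_2B_{11}+\lambda_1B_{22}=0$ give

$$y'=\frac{m\lambda_2}{\rho}z,\qquad z'=\frac{m\lambda_1}{\rho\lambda_2^2}y.$$

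Both $y$ and $z$ are $O(\rho^2)$ at the poles. If $m=0$ they are constant, hence zero. Otherwise, integrating $(zy^*)'$ gives

$$\int\left(\lambda_2^*|z|^2+\frac{\lambda_1}{\lambda_2^2}|y|^2\right)\frac{ds}\rho=0. \tag{27}$$

The two coefficients have arguments $-\hat\vartheta/2$ and $\vartheta-3\hat\vartheta/2$. By (26), these lie in the fixed interval $[-\vartheta_+/2,\ \vartheta_+-3\vartheta_-/2]$, whose length is less than $3\pi/4$. The coefficients thus lie in one open half-plane, and (27) forces $y=z=0$. Hence $B=0$.

Now choose $R=q_*/(qc_-)<1/c_-$, and cover $|w|\le R$ by finitely many neighborhoods from Lemma 2. For $\chi$ near $\bar\chi$, the local solutions are uniformly close to $\bar b(w)$, so they agree on overlaps by local uniqueness. For $0\le w\le R$ they are real, with $S>0$. Cauchy's estimate on $|w|\le R$ now gives (a), exactly as in Sec. IV C.

For (b), we have $\operatorname{tr}S=\pm\det(X,dX(e_1),dX(e_2),\Delta_{\bar g}X)$. A larger radius would therefore make $\operatorname{tr}S$ holomorphic at $w=1/c_-$. But at a pole (25) gives

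$$\operatorname{tr}S=2\sqrt{\frac{1-c_-w}{1-c_+w}},$$

which has a branch point there, since $c_+<c_-$. ∎

## VI. Concluding discussion

Equations (11)–(14) give the hyperbolic embedding of a horizon directly from its conformal factor. Theorem 1 uses neither a small mass ratio nor a background solution, so it also covers smooth apparent horizons in comparable-mass mergers. For a small companion, (8) supplies the conformal factor and Theorem 2 supplies the rate.

Two quantities come from compactness and are not explicit: the allowed size of $\delta$ in Theorem 1, and the neighborhood in Theorem 2. For a very distorted horizon, $q$ may be close to 1. The bound (16) also assumes exact arithmetic, and we have not implemented the recursion.

## Appendix A: The curvature equation has no obstruction

We show that the self-adjoint elliptic operator $\Delta_{\bar g}+2\bar\kappa$ has trivial kernel for $0<\beta^2\le1/2$. Set $\eta=1$. Let primes denote $d/d\mu$, and put

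$$x=\mu/D^2=-f'/2,\qquad \tau=\operatorname{artanh}\mu-\beta^2\mu.$$

Then $x'=\bar\kappa$ and $d\tau=d\mu/f$. With dots denoting $d/d\tau$, the quadratic form of $-(\Delta_{\bar g}+2\bar\kappa)$ on the mode $\psi(\mu)e^{im\phi}$ is

$$Q_m(\psi)=\int_{-1}^1\Big(f\psi'^2+\frac{m^2}f\psi^2-2\bar\kappa\psi^2\Big)d\mu=\int_{\mathbb R}\big(\dot\psi^2+m^2\psi^2-2\dot x\psi^2\big)d\tau. \tag{A1}$$

Let $E_{m,0}<E_{m,1}<\cdots$ be its eigenvalues with respect to $d\mu$. They increase with $|m|$, so it suffices to prove

$$E_{0,1}>0,\qquad E_{1,0}<0,\qquad E_{2,0}>0.$$

*First inequality.* The eigenfunction $\psi$ is odd, and positive for $\mu>0$. We have $(fx')'+2\bar\kappa x=f\bar\kappa'$, which is negative on $(0,1)$ by (2). Hence $E_{0,1}\int\psi x\,d\mu=-\int\psi f\bar\kappa'\,d\mu>0$.

*Second inequality.* Integration by parts gives $Q_1(\sqrt f)=\int(1-3x^2)\,d\mu$. This is negative, because $|x|>|\mu|$ for $0<|\mu|<1$.

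*Third inequality.* Begin with $\beta^2=1/2$. Put $y=\mu^2$ and

$$G=\frac{4\mu(1-y)}{2+3y},\qquad W=2x-G=\frac{4\mu(3+5y+y^2+y^3)}{(2+3y)(1+y)^2}.$$

For $\psi\in H^1(\mathbb R)$, completing the square gives

$$Q_2(\psi)=\int\big[(\dot\psi+W\psi)^2+(4-\dot G-W^2)\psi^2\big]d\tau.$$

Here $\dot G=8(1-y)(2-9y-3y^2)/[(1+y)(2+3y)^2]$, so

$$4-\dot G-W^2=\frac{4y(1-y)(2+5y+25y^2+35y^3+9y^4+4y^5)}{(2+3y)^2(1+y)^4}. \tag{A2}$$

Thus $Q_2(\psi)>0$ for every nonzero $\psi$ at extremal spin.

Suppose $E_{2,0}\le0$ at a smaller spin. Then $-d^2/d\tau^2-2\dot x$ on the line has a positive, even, decaying ground state $\psi$, with eigenvalue $-k^2\le-4$. In particular $Q_2(\psi)\le0$.

On $\tau>0$, the function $\dot x=f\bar\kappa$ decreases while it is positive, and stays negative after any zero. So $\ddot\psi=(k^2-2\dot x)\psi$ changes sign at most once, from negative to positive. Since $\dot\psi$ vanishes at $0$ and at infinity, $\dot\psi\le0$ on $\tau>0$.

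Now write $Q_2(\psi)=\int(\dot\psi^2+4\psi^2+4x\psi\dot\psi)\,d\tau$, and increase $\beta$ with $\psi(\tau)$ fixed. At fixed $\tau>0$ we have $\partial\mu/\partial(\beta^2)=\mu f$, and therefore

$$\frac{\partial x}{\partial(\beta^2)}=\frac{\mu f\,(3-3\beta^2-\beta^2\mu^2)}{D^3}>0.$$

So $Q_2(\psi)$ does not increase. It is then nonpositive at extremal spin, contradicting (A2). ∎

## Appendix B: Rigidity

Lemma 1 follows from the classical index argument [15], which we recall. Taking real and imaginary parts, we may assume $B$ is real.

The equation $\{S,B\}=0$ says that $B$, as a quadratic form, is trace-free with respect to the metric $g(S\cdot,\cdot)$. In an isothermal coordinate $z$ for that metric, $B=\operatorname{Re}(\varphi\,dz^2)$. The equation $\operatorname{curl}B=0$ becomes

$$\partial_{\bar z}\varphi=A_1\varphi+A_2\varphi^*,$$

with locally bounded coefficients built from the Christoffel symbols of $g$.

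By the similarity principle [19], $\varphi$ is locally a holomorphic function times a continuous nonvanishing one. Unless $B\equiv0$, its zeros are therefore isolated and have positive index. But the indices of a quadratic differential on $S^2$ sum to $-4$. Hence $B\equiv0$. ∎

## Appendix C: Continuation of regular solutions

We prove Lemma 2. The system (17) is overdetermined by six conditions, and we must show that they hold automatically.

*The index.* Consider the residual

$$\mathcal R(b',\chi',t')=(\operatorname{curl}'b',\ \kappa'-\operatorname{tr}b'-t'\det b'),$$

where primes now label the perturbed data. It is a smooth map from an open subset of $C^{1,\alpha}\times C^4\times\mathbb C$ to $C^\alpha\times C^{1,\alpha}$, and is polynomial in $(b',t')$. Its derivative in $b'$ at the given solution is $\mathcal PB=(\operatorname{curl}B,-\{S,B\})$. This is injective by condition 2.

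Replace $S$ by $S_\tau=(1-\tau)1+\tau\zeta S$, for $0\le\tau\le1$. Its real part is positive definite. In particular $\operatorname{tr}S_\tau\ne0$, so $\{S_\tau,B\}$ and $B^\circ$ determine $\operatorname{tr}B$.

At a nonzero real covector $k$, the symbol of curl has kernel spanned by $k\otimes k$, and

$$\{S_\tau,k\otimes k\}=g(S_\tau k^\perp,k^\perp)\ne0.$$

Thus curl is elliptic on the rank-two bundle $\{S_\tau,B\}=0$, and we have a continuous family of Fredholm operators. At $\tau=0$ the operator reduces, up to a rotation, to the divergence on trace-free tensors. That has no kernel, and its cokernel consists of the six conformal Killing fields. Hence the range of $\mathcal P$ has complex codimension six.

*The range.* Work in the parallel frame of the given flat connection $\mathcal D$. For a residual $(c,\gamma)$, define

$$I(c,\gamma)=\int\big[\gamma\,e_1\wedge e_2+c\wedge(L-\tfrac12t\underline L)\big]dA\ \in\ \textstyle\bigwedge^2\mathbb C^4. \tag{C1}$$

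By (20), $I(\mathcal PB)$ is the integral of the linearized curvature. At a flat connection this is an exact form, so $I\mathcal P=0$.

The map $I$ is onto. At each point its integrand ranges over $\bigwedge^2(X^\perp)$, even when $t=0$. A constant bivector $\Phi$ orthogonal to the image therefore satisfies $X\wedge\Phi=0$ everywhere. Differentiating gives $e_1\wedge\Phi=e_2\wedge\Phi=0$. Since $X,e_1,e_2$ are independent, $\Phi=0$.

Consequently $\operatorname{ran}\mathcal P=\ker I$. Choose a six-dimensional complement $\mathcal Z$, on which $I$ is then injective. The implicit function theorem gives a unique $b'$ near $b$ with

$$z:=\mathcal R(b',\chi',t')\in\mathcal Z.$$

It is holomorphic in $t'$ and smooth in $(\chi',t')$. It remains to show that $z=0$.

*The six conditions.* In the same frame, write the connection of $(b',\chi',t')$ as $d+\mathcal A$, with curvature $F$. As $(\chi',t')\to(\chi,t)$, both $\|\mathcal A\|_\infty$ and $z$ tend to zero. By (20), $F$ is linear in $z$, with coefficients tending to those in (C1). Thus

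$$\|F\|_\infty\le C|z|,\qquad \int F=Iz+o(|z|). \tag{C2}$$

Let $V(\theta,\phi)$ be parallel transport from the north pole along the meridians of the coordinate sphere. Then $V=1+O(\|\mathcal A\|_\infty)$. In the gauge defined by $V$, the connection has no $\theta$ component, so its $\phi$ component is the $\theta$ integral of its curvature. At the south pole this gives, for $H(\phi)=V(\pi,\phi)$,

$$H^{-1}\frac{dH}{d\phi}=\int_0^\pi V^{-1}F_{\theta\phi}V\,d\theta.$$

Since $H(2\pi)=H(0)$, the first-order term in the Dyson series of this equation must cancel the higher terms. Hence $\int V^{-1}FV=O(\|F\|_\infty^2)$, and

$$\Big|\int F\Big|\le C\big(\|\mathcal A\|_\infty+\|F\|_\infty\big)\|F\|_\infty=o(|z|).$$

Together with (C2), this gives $|Iz|=o(|z|)$. Because $I$ is injective on $\mathcal Z$, we have $z=0$ for all $(\chi',t')$ sufficiently close to $(\chi,t)$. ∎

## References

[1] L. Smarr, Phys. Rev. D **7**, 289 (1973).

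[2] G. W. Gibbons, C. A. R. Herdeiro and C. Rebelo, *Global embedding of the Kerr black hole event horizon into hyperbolic 3-space*, arXiv:0906.2768.

[3] R. F. Penna, S. A. Hughes and S. O'Sullivan, *Strong-field tidal distortions of rotating black holes: III. Embeddings in hyperbolic 3-space*, arXiv:1704.05471.

[4] S. O'Sullivan and S. A. Hughes, arXiv:1407.6983 and arXiv:1505.03809.

[5] A. V. Pogorelov, *Some results on surface theory in the large*, Adv. Math. **1**, 191 (1964).

[6] C.-Y. Lin and Y.-K. Wang, *On isometric embeddings into anti-de Sitter space-times*, arXiv:1401.6026.

[7] M. Jasiulek and M. Korzyński, Class. Quantum Grav. **29**, 155010 (2012).

[8] W. Tichy, J. R. McDonald and W. A. Miller, arXiv:1411.0975.

[9] G. Gao, K. Hu, B. Li and G. Zhang, *Finite element methods for isometric embedding of Riemannian manifolds*, arXiv:2602.18722.

[10] H. W. Brinkmann, Proc. Natl. Acad. Sci. USA **9**, 1 (1923).

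[11] H. Weyl, Vierteljahrsschr. Naturforsch. Ges. Zürich **61**, 40 (1916).

[12] C. L. Epstein, *Envelopes of horospheres and Weingarten surfaces in hyperbolic 3-space*, preprint (1984).

[13] K.-K. Kwong and L.-F. Tam, arXiv:1010.6130; P. Miao, L.-F. Tam and N. Xie, arXiv:1510.07756.

[14] H. Roesch, *The isometric embedding problem in a null cone*, arXiv:2010.15037.

[15] S. Cohn-Vossen, *Zwei Sätze über die Starrheit der Eiflächen*, Nachr. Ges. Wiss. Göttingen, 125 (1927).

[16] J. B. Hartle, Phys. Rev. D **9**, 2749 (1974); E. Poisson, Phys. Rev. D **70**, 084044 (2004).

[17] R. Geroch, in *Asymptotic Structure of Space-Time*, edited by F. P. Esposito and L. Witten (Plenum, 1977).

[18] H. Moulinec and P. Suquet, Comput. Methods Appl. Mech. Eng. **157**, 69 (1998).

[19] I. N. Vekua, *Generalized Analytic Functions* (Pergamon, 1962).
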